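\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Sharp phase transition and critical exponents for the McKean--Vlasov equation with positive feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
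\maketitle

\begin{abstract}
We describe the transition to blow-up in the McKean--Vlasov model of default contagion, which is also the probabilistic form of the supercooled Stefan problem. For every initial law, one critical feedback strength $\alpha_c$ separates continuous solutions from solutions that jump, and it is given by a max--min formula. When the initial density vanishes at the barrier, we determine the critical behaviour. For unimodal laws, including point masses, the critical loss process is continuous with a single cube-root singularity, and the largest jump for $\alpha>\alpha_c$ is asymptotically proportional to $(\alpha-\alpha_c)^{1/2}$. In the system of $N$ particles the transition takes place in a window of width $N^{-1/2}$. There the largest default cascade, divided by $N^{3/4}$, converges in law to the square root of the positive part of a Gaussian variable. For other initial laws we find all the possible exponents.
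\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion, let $X_0$ be an independent random variable with law $\nu_0$ on $(0,\infty)$, and let $\alpha>0$. We consider the McKean--Vlasov problem
\begin{equation}\label{eq:MV}
\begin{cases}
X_t=X_0+B_t-\alpha L_t\\
\tau=\inf\{t\ge0:X_t\le0\}\\
L_t=\PP(\tau\le t).
\end{cases}
\end{equation}
The loss process $L$ is non-decreasing and c\`adl\`ag, and we set $L_{0-}=0$. A jump of $L$ is called a \emph{blow-up}. A solution is \emph{continuous} if it has no jump at any $t\ge0$. We will work with the free particle $Y_t=X_0+B_t$ and the \emph{front} $\Lambda=\alpha L$, which we also call a solution. In these terms \eqref{eq:MV} reads
\[
\Lambda=\alpha\Gamma[\Lambda],\qquad\text{where}\quad \Gamma[f]_t:=\PP(Y_s\le f_s\text{ for some }s\le t).
\]
The map $\Gamma$ is monotone. By the Knaster--Tarski theorem there is a \emph{minimal solution} $\Lambda^\alpha=\alpha L^\alpha$, and $\Lambda^\alpha\le f$ for every non-decreasing c\`adl\`ag $f$ with $\alpha\Gamma[f]\le f$. Minimal solutions are studied in \cite{CRS23}.

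The problem comes from a model of $N$ banks, in which each default lowers the distance-to-default of the other banks by $\alpha/N$ \cite{HLS19,NS19}. Take independent copies $Y^1,\dots,Y^N$ of $Y$ and put
\begin{equation}\label{eq:particles}
\tau^{i,N}=\inf\{t\ge0:Y^i_t\le\Lambda^N_t\},\qquad \Lambda^N_t=\frac{\alpha}{N}\,\#\{i:\tau^{i,N}\le t\}.
\end{equation}
When a surviving particle reaches the front at time $t$, it sets off an instantaneous \emph{cascade}. The size of the cascade is the least $j\ge1$ such that
\begin{equation}\label{eq:cascade}
\#\{i:\tau^{i,N}\ge t,\ Y^i_t\le\Lambda^N_{t-}+\alpha j/N\}\le j .
\end{equation}
A blow-up is the mean-field counterpart of a cascade that involves a positive fraction of the banks. A version of the model in which particles are reset appeared earlier in neuroscience \cite{CCP11,DIRT15a,DIRT15b}. Problem \eqref{eq:MV} is also a formulation of the supercooled Stefan problem \cite{DNS22}.

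Weak feedback gives continuous solutions and strong feedback does not. Hambly, Ledger and S{\o}jmark \cite[Thm.~1.1]{HLS19} show that every solution jumps if $\alpha>2\EE X_0$. They describe this as a phase transition and point out that their threshold is not sharp. Sufficient conditions for continuity are given in \cite{FP83,LS20,BGTZ24,BH26}. The behaviour of solutions for a fixed $\alpha$ is by now well understood. Uniqueness and regularity are treated in \cite{DNS22,Mun25,BH26}, and the local form of singularities in \cite{FPHO90,HV96,EKM25}.

These works leave the transition itself undescribed. Three questions are basic.
\begin{enumerate}[(1)]
\item Is there a single critical value of $\alpha$, and what is it? Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT15a} ask for this value in the neuroscience model. The functions $L^\alpha$ increase with $\alpha$, but this does not order their increments, so it is not clear that raising $\alpha$ cannot remove a blow-up.
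\item What does the critical solution look like, and how does the jump emerge from it?
\item How large is the largest cascade in a finite system near the critical value?
\end{enumerate}
We answer all three for \eqref{eq:MV}. Concerning (3), Gaussian fluctuations of the front were obtained in \cite{BFH26} under a weak feedback condition that keeps the system away from blow-up. Dembo and Tsai \cite{DT19} study criticality of a different kind, namely the long-time growth of a front in an infinite medium of constant critical density.

\subsection{Main results}

The first result makes no assumption on $\nu_0$.

\begin{thm}[Sharp threshold]\label{thm:sharp}
Let
\begin{equation}\label{eq:alphac}
\alpha_c:=\sup_f\ \inf_{t>0}\ \frac{f_t}{\Gamma[f]_t},
\end{equation}
where the supremum is over continuous non-decreasing $f$ with $f_0=0$. Then $\alpha_c<\infty$. If $\alpha<\alpha_c$, the minimal solution is continuous. If $\alpha>\alpha_c$, every solution has a blow-up. If $\alpha=\alpha_c>0$, the minimal solution is continuous unless $\alpha_c\nu_0$ equals Lebesgue measure on some interval $(0,\eps)$.
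\end{thm}

The exception does occur: for the uniform law on $(0,1)$ we have $\alpha_c=1$, and at this value all mass is lost at time zero. To describe transitions that take place at a positive time, we assume in the remaining theorems that
\begin{equation}\label{eq:A}
\nu_0\text{ has a density }V_0\text{ near the origin, and }V_0(x)\to0\text{ as }x\downarrow0.
\end{equation}
This covers point masses and all the initial laws in the well-posedness theory of \cite{HLS19}. We call $\nu_0$ \emph{unimodal} if its distribution function is convex to the left of some point and concave to the right of it. Point masses are unimodal.

For a continuous solution, let $u(\cdot,t)$ be the density of $\alpha\PP(\tau\ge t,\,Y_t\in dx)$. A cascade sustains itself when this density equals $1$.

\begin{defn}
A time $t>0$ is \emph{singular} for a continuous solution $\Lambda$ if $\limsup u(x,s)\ge1$ as $(x,s)\to(\Lambda_t,t)$.
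\end{defn}

\begin{thm}[The critical solution]\label{thm:critical}
Assume \eqref{eq:A}. Then $\alpha_c>0$, and $\Lambda^\alpha$ has no singular time for $\alpha<\alpha_c$. The critical solution $\Lambda^{\alpha_c}$ has a finite, non-empty set of singular times $T_1<\dots<T_J$. For each $j$ there are an integer $k_j\ge1$ and a constant $c_j>0$ such that, with $x_j=\Lambda^{\alpha_c}_{T_j}$,
\begin{equation}\label{eq:root}
\Lambda^{\alpha_c}_t-x_j\sim\Big(\frac{2k_j+1}{2c_j}\,(t-T_j)\Big)^{1/(2k_j+1)}\qquad\text{as }t\to T_j .
\end{equation}
If $\nu_0$ is unimodal, then $J=1$ and $k_1=1$.
\end{thm}

Near the critical value the front has a universal shape. We state this in terms of the inverse function $s^\alpha(x)=\inf\{t\ge0:\Lambda^\alpha_t>x\}$, whose flat pieces are the blow-ups. Put $k_\star=\max_jk_j$.

\begin{thm}[Near-critical scaling]\label{thm:scaling}
Assume \eqref{eq:A}. There are constants $\kappa_1,\dots,\kappa_J>0$ with the following properties.
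\begin{enumerate}[(i)]
\item Fix $j$ and $\lambda,\xi\in\RR$. Let $\alpha=\alpha_c+\lambda\delta$ and $r=\delta^{1/(2k_j)}$. Then
\[
\lim_{\delta\downarrow0}\frac{s^\alpha(x_j+r\xi)-s^\alpha(x_j)}{\delta r}=2\int_0^\xi\big(c_jy^{2k_j}-\lambda\kappa_j\big)^+dy .
\]
\item As $\alpha\downarrow\alpha_c$,
\[
\sup_{t\ge0}\Delta L^\alpha_t\sim C_\star(\alpha-\alpha_c)^{1/(2k_\star)},\qquad C_\star:=\frac2{\alpha_c}\max_{j:\,k_j=k_\star}\Big(\frac{\kappa_j}{c_j}\Big)^{1/(2k_\star)} .
\]
\end{enumerate}
\end{thm}

So the size of the blow-up grows continuously from zero. In the unimodal case it is asymptotic to $C_\star\sqrt{\alpha-\alpha_c}$, and for $\lambda<0$ the limit in (i) corresponds to a loss rate of order $(\alpha_c-\alpha)^{-1}$. These exponents, together with the cube root in \eqref{eq:root}, are the ones found for hysteresis in the mean-field random field Ising model \cite{SDK93}.

We now turn to the finite system. Let $C_N$ be the size of its largest cascade in $[0,T]$. No solution of \eqref{eq:MV} jumps after time $\alpha^2/(2\pi)$, so we take $T$ beyond this time.

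\begin{thm}[The largest cascade]\label{thm:particles}
Assume \eqref{eq:A}. Fix $\alpha>0$ and $T>\alpha^2/(2\pi)$.
\begin{enumerate}[(i)]
\item If $\alpha<\alpha_c$, then $N^{-1/2}C_N\to0$ in probability.
\item If $\alpha>\alpha_c$, then $\PP(C_N\ge\eps N)\to1$ for some $\eps>0$.
\item Let $\alpha=\alpha_c$, and run the $N$th system with feedback strength $\alpha_N=\alpha_c+\lambda N^{-1/2}$, where $\lambda\in\RR$. Then
\[
\frac{C_N}{N^{1-1/(4k_\star)}}\ \Longrightarrow\ \frac2{\alpha_c}\max_{j:\,k_j=k_\star}\Big(\frac{(\lambda\kappa_j+\mathcal N_j)^+}{c_j}\Big)^{1/(2k_\star)} .
\]
Here $(\mathcal N_j)$ is a centred Gaussian vector with positive variances, whose law does not depend on $\lambda$.
\end{enumerate}
In particular, for unimodal $\nu_0$ there is $\sigma_\star>0$ such that, in case (iii) and with $\mathcal N$ standard normal,
\[
N^{-3/4}C_N\ \Longrightarrow\ C_\star\sqrt{(\lambda+\sigma_\star\mathcal N)^+}.
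\]
\end{thm}

\begin{rem}[Physical solutions and the explosion time]
Suppose that $\nu_0$ has finite mean and a bounded density that is $O(x^\beta)$ at the origin for some $\beta>0$. Then $L^\alpha$ is the unique physical solution, by \cite[Thm.~6.5]{CRS23} and \cite[Cor.~1.8]{Mun25}. If it is continuous, it is smooth near every non-singular time by \cite[Thm.~1.6]{Mun25}. Hence the $H^1$ explosion time of \cite{HLS19} is infinite exactly when $\alpha<\alpha_c$. At $\alpha_c$ it equals $T_1$, although no jump ever occurs. None of these cited results is used in our proofs.
\end{rem}

The proofs are built on the \emph{deficit} $v(x,t)$, the amount by which a cascade at time $t$ would fall short of reaching the level $x$. This function and its primitive are classical tools for the Stefan problem \cite{FP83,FPHO90}. The deficit solves the heat equation ahead of the front, and the front can jump only where $v\le0$. Theorem \ref{thm:sharp} follows from the observation that a continuous supersolution shields the front from the set $\{v<0\}$. At $\alpha_c$ this set just touches the front, and $v$ is close to a heat polynomial at the point of contact. The main step is a deterministic perturbation theorem at such a point. It applies both to a change of $\alpha$ and to a single realisation of the particle system.

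\subsubsection*{Overview of the paper}

Section \ref{sec:sharp} introduces the deficit and proves Theorem \ref{thm:sharp}. Section \ref{sec:singular} describes a continuous solution near a singular time. Section \ref{sec:perturb} contains the perturbation theorem. We deduce Theorems \ref{thm:critical} and \ref{thm:scaling} from it in Section \ref{sec:critical}, and Theorem \ref{thm:particles} in Section \ref{sec:particles}.

\section{The deficit and continuous supersolutions --- proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The following definition covers both solutions and realisations of the particle system. In it, $Y$ is the canonical process on $C([0,\infty))$. We write $Q[\,\cdot\,]$ for integration against $Q$, $p_t$ for the Brownian transition density and $P_t$ for its semigroup.

\begin{defn}[Systems]
A \emph{system} is a triple $(Q,\alpha,\Lambda)$ in which $Q$ is a probability measure on $C([0,\infty))$ with $Q(Y_0>0)=1$, and $\Lambda$ is a non-decreasing c\`adl\`ag function such that $\Lambda_t=\alpha Q(\tau\le t)$ for $\tau=\inf\{t\ge0:Y_t\le\Lambda_t\}$. Its \emph{deficit} and \emph{potential} are
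\[
v(x,t)=x^+-\alpha Q(Y_{t\wedge\tau}\le x),\qquad w(x,t)=2\int_0^xv(y,t)\,dy=(x^+)^2-2\alpha Q[(x-Y_{t\wedge\tau})^+].
\]
The system is \emph{admissible} if $v(x,t)\le0$ whenever $\Lambda_{t-}<x<\Lambda_t$.
\end{defn}

Solutions of \eqref{eq:MV} are the systems with $Q=\PP$, the law of $X_0+B$. A realisation of \eqref{eq:particles} is a system with $Q=N^{-1}\sum_i\delta_{Y^i}$. In any system $w$ is continuous, and $\Lambda_{\tau-}\le Y_\tau\le\Lambda_\tau$ on $\{\tau<\infty\}$. Hence
\begin{equation}\label{eq:vahead}
v(\Lambda_t,t)=0,\qquad v(x,t)=x-\Lambda_{t-}-\alpha Q(\tau\ge t,\,Y_t\le x)\quad\text{for }x\ge\Lambda_{t-}.
\end{equation}

\begin{lem}\label{lem:admissible}
Realisations of the particle system are admissible, and so are minimal solutions.
\end{lem}

\begin{proof}
Suppose that a cascade at time $t$ has size $j$, and let $0<y<j$. By \eqref{eq:cascade}, at least $\lfloor y\rfloor+1$ particles with $\tau^{i,N}\ge t$ lie at or below $\Lambda^N_{t-}+\alpha y/N$. So the deficit at this level is negative.

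The second claim is contained in \cite[Thm.~6.5]{CRS23} when $\EE X_0<\infty$. Here is a direct argument. Suppose that $\Lambda=\Lambda^\alpha$ has $v(y,t)>0$ for some $y\in(\Lambda_{t-},\Lambda_t)$. Let $f$ equal $\Lambda$ on $[0,t)$, $y$ on $[t,t+h)$ and $\alpha$ afterwards. For $s\in[t,t+h)$,
\[
\alpha\Gamma[f]_s\le\alpha\PP\Big(\tau<t\text{ or }\min_{[t,t+h]}Y\le y\Big).
\]
As $h\downarrow0$ the right-hand side tends to $y-v(y,t)<y$. So $\alpha\Gamma[f]\le f$ for small $h$. This forces $\Lambda_t\le y$, a contradiction.
\end{proof}

\begin{lem}[Behind the front]\label{lem:behind}
In any system, let $0\le x<\Lambda_t$ and $s=s(x):=\inf\{r\ge0:\Lambda_r>x\}$. Then
\[
\Lambda_{s-}\le x\le\Lambda_s,\qquad v(x,t)=v(x,s),\qquad |v(x,s)|\le\Delta\Lambda_s .
\]
On $\{x\le\Lambda_t\}$ we have $v\le0$ and $w\le0$ if the system is admissible, and $v=w=0$ if $\Lambda$ is continuous.
\end{lem}

\begin{proof}
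If $\tau<s$ then $Y_\tau\le x$. If $\tau>s$ then $Y_s>x$ and $Y_{t\wedge\tau}>x$. So $\{Y_{t\wedge\tau}\le x\}=\{Y_{s\wedge\tau}\le x\}$, and this event lies between $\{\tau<s\}$ and $\{\tau\le s\}$. This proves the display. The last sentence follows from it, from \eqref{eq:vahead}, and from the right-continuity of $v$ in $x$.
\end{proof}

We use the maximum principle in probabilistic form. For a starting point $z=(x,t)$ and an auxiliary Brownian motion $W$, let
\[
\beta_s=(x+W_s,\,t-s),\qquad 0\le s\le t .
\]
Let $D=\{(x,t):x>\Lambda_{t-}\}$, and let $\varsigma$ be the first time that $\beta$ is outside $D$, with $\inf\emptyset=\infty$. Suppose that $z\in D$. Since $\Lambda$ is non-decreasing, $x+W_s\ge\Lambda_{t-s}$ for $0<s\le\varsigma\wedge t$. It follows that, if $\varsigma\le t$,
\begin{equation}\label{eq:exit}
\beta_\varsigma=(\Lambda_r,r)\ \text{ with }\ \Delta\Lambda_r=0,\qquad\text{and hence}\qquad v(\beta_\varsigma)=0 .
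\end{equation}
A function $g$ is \emph{caloric} if $g(\beta_s)$ is a right-continuous martingale for every starting point. It is \emph{caloric in $D$} if the same holds for $g(\beta_{s\wedge\varsigma})$ and starting points in $D$. Sub- and supercaloric functions are defined with sub- and supermartingales. The functions we use have polynomial growth, so optional stopping applies.

For a system, define
\begin{gather*}
F(x,t)=\alpha Q\big[P_{t-t\wedge\tau}\one_{(-\infty,x]}(Y_{t\wedge\tau})\big],\qquad \bar F(x,t)=2\int_{-\infty}^xF(y,t)\,dy,\\
K(x,t)=\alpha Q\big[P_{t-\tau}\one_{(x,\infty)}(Y_\tau);\ \tau<t\big],\qquad G(x,t)=\alpha Q\Big[\int_0^{t-\tau}p_r(x-Y_\tau)\,dr;\ \tau<t\Big].
\end{gather*}
For a solution, the strong Markov property gives $F=\alpha F_*$, where $F_*(x,t):=\PP(Y_t\le x)$. In this case $F$ and $\bar F$ are caloric.

\begin{lem}[Decomposition]\label{lem:decomp}
In any system $F+K=\Lambda_{t-}+\alpha Q(\tau\ge t,\,Y_t\le x)$, and
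\begin{equation}\label{eq:decomp}
v=x-F-K\quad\text{for }x\ge\Lambda_{t-},\qquad w=(x^+)^2-\bar F+G .
\end{equation}
The functions $K$ and $G$ vanish at $t=0$ and are bounded on bounded time intervals. They are supercaloric, and they are caloric in $D$. For $\ell>0$, the function $K(x-\ell,t)-K(x,t)$ is supercaloric. On $\{x>\Lambda_t\}$, $G$ is a smooth solution of the heat equation and $\partial_xG=-2K$.
\end{lem}

\begin{proof}
The first identity is immediate. Then \eqref{eq:decomp} follows from \eqref{eq:vahead} and the formula
\[
\EE(x-y-W_s)^+=(x-y)^++\tfrac12\int_0^sp_r(x-y)\,dr .
\]
Fix a value $(y,\sigma)$ of $(Y_\tau,\tau)$ with $\sigma<t$. Along $\beta$, the integrand of $K$ is a bounded martingale until $s=t-\sigma$. At that time it drops from $\one\{x+W_{t-\sigma}<y\}$ to $0$, and it stays at $0$. So it is a supermartingale, and the same reasoning applies to $K(x-\ell,t)-K(x,t)$. If $\varsigma\ge t-\sigma$, then $x+W_{t-\sigma}\ge\Lambda_\sigma\ge y$, so there is no drop. Along $\beta$, the integrand of $G$ is a martingale minus the local time of $x+W$ at $y$ up to time $s\wedge(t-\sigma)$. This local time vanishes for $s\le\varsigma$. The last sentence follows by differentiating the kernel.
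\end{proof}

\begin{lem}[Solutions]\label{lem:solutions}
Let $\Lambda$ be a solution and let $t>0$.
\begin{enumerate}[(i)]
\item The measure $\alpha\PP(\tau\ge t,Y_t\in dx)$ has a density $u(\cdot,t)\le\alpha\,p_t*\nu_0$, which we take to be zero outside $D$. It is real analytic on $(\Lambda_{t-},\infty)$, where $\partial_xv=1-u$. It is not identically $1$ on any interval.
\item $\Delta\Lambda_t=0$ if $t>\alpha^2/(2\pi)$.
\item $\partial_tw=-u$ on $\{x>\Lambda_t\}$. If $\Lambda$ is continuous, then $w>0$ in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:decomp}, in $D$ we have
\[
u(x,t)=\alpha\,p_t*\nu_0(x)-\alpha\EE[p_{t-\tau}(x-Y_\tau);\ \tau<t].
\]
Both terms extend holomorphically to $\{|\mathrm{Im}\,x|<\frac12(\mathrm{Re}\,x-\Lambda_{t-})\}$, because the kernels are locally uniformly bounded there. Since $u(\cdot,t)$ is integrable, (i) follows. If $t>\alpha^2/(2\pi)$, then $u<1$, and $\Delta\Lambda_t=\int_{\Lambda_{t-}}^{\Lambda_t}u\,dx$ gives (ii).

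Differentiating \eqref{eq:decomp} gives $\partial_tw=-u$. Now let $\Lambda$ be continuous. Since $\Lambda_t\to\alpha$, for each $x<\alpha$ the non-increasing function $w(x,\cdot)$ eventually vanishes. Also $v\ge0$ for $x\ge\alpha$. Hence $w\ge0$ everywhere. The strong maximum principle gives $u>0$ in $D$, and so $w>0$ in $D$.
\end{proof}

\begin{prop}[Continuous supersolutions prevent blow-up]\label{prop:shield}
Let $f$ be continuous and non-decreasing, with $f_0=0$ and $\alpha\Gamma[f]\le f$. Then $\Lambda^\alpha$ is continuous.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda^\alpha$. We have $\Lambda\le f$, so $\Lambda_0=0$. If $Y_{t\wedge\tau}\le f_t$, then either $\tau\le t$ or $Y_t\le f_t$. In both cases $Y$ has met $f$ by time $t$. Therefore
\[
v(f_t,t)\ge f_t-\alpha\Gamma[f]_t\ge0\qquad\text{for all }t .
\]
Suppose that $\Delta\Lambda_t>0$ for some $t>0$, and start $\beta$ from $(x,t)$ with $\Lambda_{t-}<x<\Lambda_t$. Stop it when it leaves $D$ or meets the graph of $f$. As $f_0=0$, this happens almost surely before it reaches time zero. The deficit is caloric in $D$ and non-negative at the stopping point, so $v(x,t)\ge0$. By admissibility, $v(\cdot,t)=0$ on $(\Lambda_{t-},\Lambda_t)$. This contradicts Lemma \ref{lem:solutions}(i).
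\end{proof}

The next lemma is needed at $\alpha=\alpha_c$ and again for the particle system. A similar use of analyticity appears in the proof of \cite[Cor.~3.2]{BH26}.

\begin{lem}[Limits of systems with small jumps]\label{lem:limit}
Let $(Q_n,\alpha_n,\Lambda^n)$ be systems with $Q_n\to\PP$ weakly and $\alpha_n\to\alpha>0$. Suppose that $\sup_{t\le T}\Delta\Lambda^n_t\to0$ for some $T>\alpha^2/(2\pi)$. If $\alpha\nu_0$ does not equal Lebesgue measure on any interval $(0,\eps)$, then \eqref{eq:MV} has a continuous solution.
\end{lem}

\begin{proof}
Along a subsequence, $\Lambda^n$ converges to a non-decreasing c\`adl\`ag function $\Lambda$ at its continuity points in $(0,\infty)$. Realise $Y^n\sim Q_n$ and $Y\sim\PP$ so that $Y^n\to Y$ locally uniformly, and let $\tau^n$ and $\tau$ be the hitting times of $\Lambda^n$ and $\Lambda$. Any finite limit point $\sigma$ of $(\tau^n)$ satisfies $Y_\sigma\le\Lambda_\sigma$, so $\liminf\tau^n\ge\tau$. Almost surely there are times $r>\tau$ arbitrarily close to $\tau$ with $Y_r<Y_\tau\le\liminf\Lambda^n_r$. Hence $\tau^n\to\tau$, and $\Lambda$ is a solution.

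By Lemma \ref{lem:behind}, $\alpha_nQ_n(\tau<\infty,\,Y_\tau\le x)\to x$ for $0\le x<\Lambda_{T-}$. So $\alpha\PP(Y_\tau\in dx)$ is Lebesgue measure on $[0,\Lambda_{T-})$. On a jump interval $(\Lambda_{t-},\Lambda_t)$ this measure coincides with $\alpha\PP(\tau\ge t,Y_t\in dx)$. A jump at $t=0$ is thus excluded by the hypothesis, one in $(0,T)$ by Lemma \ref{lem:solutions}(i), and a later one by Lemma \ref{lem:solutions}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\alpha<\alpha_c$, some $f$ in \eqref{eq:alphac} satisfies $\alpha\Gamma[f]\le f$, and Proposition \ref{prop:shield} applies. If $\Lambda$ is a continuous solution, the choice $f=\Lambda$ shows that $\alpha\le\alpha_c$. A continuous solution has $w(x,0)\ge0$, that is, $2\alpha\EE(x-X_0)^+\le x^2$ for all $x>0$. Hence $\alpha_c<\infty$. For the last claim, apply Lemma \ref{lem:limit} to $\Lambda^{\alpha_n}$ with $\alpha_n\uparrow\alpha_c$, and use the resulting continuous solution as $f$ in Proposition \ref{prop:shield}.
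\end{proof}

\section{The structure of singular times}\label{sec:singular}

From now on we assume \eqref{eq:A}. In this section and the next, $\Lambda$ is a continuous solution with parameter $\alpha$, and $x_0>0$ is such that $\alpha V_0\le\frac14$ on $(0,x_0)$.

Near $(0,0)$ we have $u\le\frac12$. So the singular times form a compact subset of $(0,\alpha^2/(2\pi)]$. Since $v$ vanishes on the front and $\partial_xv=1-u$ in $D$,
\begin{equation}\label{eq:regular}
v>0\text{ in }D\text{ near }(\Lambda_t,t)\text{ whenever }t\ge0\text{ is not singular.}
\end{equation}

We will see that the front approaches a singular point faster than Brownian motion. The following lemma shows that solutions of the heat equation are smooth up to such a point.

\begin{lem}[Smoothness near a fast front]\label{lem:cusp}
Let $0<\theta<\frac12$ and $-\eta/2<t_1<0$. Let $g$ solve the heat equation on $\{-\eta\le t\le t_1,\ x>-2|t|^\theta\}$, with $|g|\le1$. Then each derivative of $g$ is bounded on $\{-\eta/2\le t\le t_1,\ x\ge-|t|^\theta\}$ by a constant that depends only on $\theta$, $\eta$ and the order of the derivative.
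\end{lem}

\begin{proof}
Let $\chi(x,t)=\chi_0(x/|t|^\theta)$, where $\chi_0$ is smooth, vanishes on $(-\infty,-\frac74]$ and equals $1$ on $[-\frac32,\infty)$. Then
\[
(\partial_t-\tfrac12\partial_{xx})(\chi g)=(\partial_t\chi+\tfrac12\partial_{xx}\chi)g-\partial_x(g\,\partial_x\chi).
\]
Apply Duhamel's formula from time $-\eta$ at a point $(x,t)$ of the smaller set, and move the last derivative onto the heat kernel. The initial term has bounded derivatives. At time $s$, the source is supported at distance at least $\frac12|s|^\theta$ from $x$, and $t-s\le|s|$. So each derivative of the integrand is at most a power of $1/|s|$ times $C\exp(-|s|^{2\theta-1}/16)$, which is bounded.
\end{proof}

Let $h_m$ be the heat polynomial with $h_m(x,0)=x^m$. Thus $h_2=x^2+t$, and $h_m(\cdot,-1)$ is the Hermite polynomial $\mathrm{He}_m$.

\begin{prop}[Local form of a singularity]\label{prop:local}
Let $T_*$ be a singular time, and move the origin of space-time to $(\Lambda_{T_*},T_*)$. There are an integer $k\ge1$ and a constant $c>0$ with the following properties. Fix $\theta\in(\frac1{2k+1},\frac1{2k})$ and write $\rho=|x|+|t|^{1/2}$. Then, in a neighbourhood of the origin,
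\begin{enumerate}[(i)]
\item $|w+t|\le C\rho^{2k+1}$ and $\Lambda_t\le-C^{-1}|t|^{1/(2k+1)}$ for $t\le0$;
\item $v=c\,h_{2k}+O(\rho^{2k+1})$ and $\partial_xv=c\,\partial_xh_{2k}+O(\rho^{2k})$ on $\Omega:=\{t\le0,\ x\ge-|t|^\theta\}\setminus\{0\}$;
\item $v>0$ at all points of $D$ outside the cusp $\{t<0,\ |x|<|t|^\theta\}$.
\end{enumerate}
\end{prop}

Singularities described by Hermite polynomials were found by Herrero and Vel\'azquez \cite{HV96}. Engelstein, Kim and Munoz \cite{EKM25} prove one-sided Taylor expansions, in any dimension, at points where $w+t$ vanishes to at least third order. Step 2 below is the frequency monotonicity of Figalli, Ros-Oton and Serra \cite{FRS24}, which is also used in \cite{EKM25}. We give a complete proof because we must also exclude vanishing of second order and obtain the sign information in (iii).

\begin{proof}
Put $\Phi=w+t$. For times near $0$, the functions $\partial_tw=-u$ and $\frac12\partial_{xx}w=\one_D-u$ are bounded, and
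\[
(\partial_t-\tfrac12\partial_{xx})\Phi=\one_{D^c}.
\]
For $t<0$, set $\sigma=-\log|t|$, $y=x/\sqrt{|t|}$ and $\phi(y,\sigma)=\Phi(x,t)/|t|$. Let $\gamma$ be the standard Gaussian measure, and take norms and inner products in $L^2(\gamma)$. Let $S_\sigma=(-\infty,\Lambda_t/\sqrt{|t|}\,]$ and $g(\sigma)=\gamma(S_\sigma)$. Then
\begin{equation}\label{eq:OU}
\partial_\sigma\phi=-\cA\phi+\one_{S_\sigma},\qquad \cA=-\tfrac12\partial_{yy}+\tfrac12y\partial_y-1,\qquad \cA\,\mathrm{He}_m=(\tfrac m2-1)\mathrm{He}_m .
\end{equation}
On $S_\sigma$ we have $\phi=-1$ and, almost everywhere, $\partial_\sigma\phi=0$.

\emph{Step 1: $\phi\to0$ in $H^1(\gamma)$ as $\sigma\to\infty$.} For $t<t'$ we have $u(\cdot,t')\le P_{t'-t}u(\cdot,t)$. So $P_{|t|}u(\cdot,t)(0)$ decreases to a limit $\mu$ as $t\uparrow0$, and the upper limit of $u$ at the origin is at most $\mu$. In particular $\mu\ge1$. The bounded functions $y\mapsto u(y\sqrt{|t|},t)$ have pointwise upper limit at most $\mu$, and their $\gamma$-means tend to $\mu$. They therefore tend to $\mu$ in $L^1(\gamma)$. As they vanish on $S_\sigma$, we get $g\to0$ and $\frac12\partial_{yy}\phi\to1-\mu$ in $L^1(\gamma)$.

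We have $\phi\ge-1$, $\phi(0,\sigma)\le C$ and $|\partial_{yy}\phi|\le C$. Hence $|\partial_y\phi|\le C(1+|y|)$. Every limit point of $\phi$ in $C^1_{\mathrm{loc}}$ is a polynomial that is bounded below and has second derivative $2(1-\mu)\le0$. So it is constant. Finally, $\langle\phi,1\rangle$ is bounded and has derivative $\langle\phi,1\rangle+g$, so it tends to $0$. This proves the claim.

\emph{Step 2: frequency.} Let $H=\|\phi\|^2>0$ and $E=\langle\cA\phi,\phi\rangle=\frac12\|\partial_y\phi\|^2-\|\phi\|^2$. By \eqref{eq:OU},
\[
H'=2\langle\phi,\partial_\sigma\phi\rangle=-2(E+g),\qquad E'=-2\|\partial_\sigma\phi\|^2 .
\]
Since $E\to0$, we have $E\ge0$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac EH\Big)'\le\frac{-2(E+g)^2+2E(E+g)}{H^2}\le-2\Big(\frac gH\Big)^2 .
\]
So $E/H$ decreases to some $\omega\ge0$, and $g/H$ is square integrable in $\sigma$. As $(\log H)'=-2(E+g)/H$, it follows that $H$ is decreasing and
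\begin{equation}\label{eq:H}
H(\sigma)\le Ce^{-2\omega\sigma},\qquad \sigma^{-1}\log H(\sigma)\to-2\omega,\qquad \frac{H(\sigma+s)}{H(\sigma)}\to e^{-2\omega s}\quad(s\ge0).
\end{equation}
The functions $\phi(\sigma)/H(\sigma)^{1/2}$ are bounded in $H^1(\gamma)$. Along some sequence $\sigma_i\to\infty$ they converge in $L^2(\gamma)$ to a unit vector $\psi$. The source in \eqref{eq:OU} has norm $g^{1/2}$, and $\int_\sigma^{\sigma+s}(g/H)^{1/2}\to0$. By Duhamel's formula,
\begin{equation}\label{eq:second}
\phi(\sigma_i+s)/H(\sigma_i)^{1/2}\to e^{-s\cA}\psi\qquad\text{for all }s\ge0 .
\end{equation}
Thus $\|e^{-s\cA}\psi\|=e^{-\omega s}$ for all $s\ge0$. So $\omega=\frac m2-1$ for an integer $m\ge2$, and $\psi$ is a multiple of $\mathrm{He}_m$.

For $t<0$ we have $\Phi<0$ on $D^c$, so $|\Phi|$ is a subsolution of the heat equation. Compare it with the heat flow started at time $-2R^2$ and apply the Cauchy--Schwarz inequality. For small $R$ this gives
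\begin{equation}\label{eq:sup}
\sup\{|\Phi(x,t)|:\ |x|\le R,\ -R^2\le t\le0\}\le CR^2H\big(-\log(2R^2)\big)^{1/2}.
\end{equation}

\emph{Step 3: $m\neq2$.} For large $\sigma$, the derivative of $\langle\phi,\mathrm{He}_2\rangle$ is $\langle\one_{S_\sigma},\mathrm{He}_2\rangle\ge0$. Its limit is $0$, so $\langle\phi,\mathrm{He}_2\rangle\le0$. If $m=2$, then $\psi=-\mathrm{He}_2/\sqrt2$. By \eqref{eq:second}, the functions
\[
e^{\sigma_i}H(\sigma_i)^{-1/2}\,\Phi(e^{-\sigma_i/2}x,e^{-\sigma_i}t)
\]
then converge in $L^2_{\mathrm{loc}}(\RR)$ to $-(x^2+t)/\sqrt2$ for each $t\in[-1,0)$. On $\{0<x\le2^{-1/2},\ -\frac12\le t\le0\}$ they solve the heat equation, and they are uniformly bounded by \eqref{eq:sup}. By interior estimates the convergence also holds at $(\frac12,0)$, where the limit is negative. This contradicts $\Phi(\cdot,0)=w(\cdot,0)\ge0$.

\emph{Step 4: proof of (i) and (ii).} By \eqref{eq:H} and \eqref{eq:sup}, $|\Phi|\le C\rho^m$ for $t\le0$. On the front $|\Phi|=|t|$, and $m\ge3$, so $\Lambda_t\le-C^{-1}|t|^{1/m}$. Let $\theta\in(\frac1m,\frac1{m-1})$. Then Lemma \ref{lem:cusp} applies to $G$. By \eqref{eq:decomp}, all derivatives of $\Phi$ are bounded on $\Omega$ near the origin. The closure of $\Omega$ is convex, and $\Phi$ solves the heat equation in $\Omega$. Taylor's formula and the bound $|\Phi|\le C\rho^m$ therefore give
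\[
\Phi=\hat c\,h_m+O(\rho^{m+1})\qquad\text{on }\Omega,
\]
together with the corresponding expansions of the derivatives.

If $\hat c=0$, then $H=O(e^{-(m-1)\sigma})$, since the complement of $\Omega$ has super-exponentially small Gaussian weight as $\sigma\to\infty$. This contradicts \eqref{eq:H}. As $w(x,0)\ge0$ for $x>0$, we conclude that $\hat c>0$. Since $\Phi$ is a supersolution of the heat equation,
\[
0=\Phi(-R,0)\ge\EE\,\Phi(-R+W_{R^2},-R^2)=\hat c\,(-R)^m+O(R^{m+1})\qquad\text{as }R\downarrow0 .
\]
So $m=2k+1$ is odd. This proves (i) and (ii), with $c=m\hat c/2$.

\emph{Step 5: proof of (iii).} On $\Omega\cap\{|x|\ge|t|^\theta\}$ we have $|t|=o(x^2)$, so $v>0$ by (ii). Next, let $t<0$ and $\Lambda_t<x<-|t|^\theta$. Put $t_1=-(2|x|)^{1/\theta}<t$. By (ii), $v(\cdot,t_1)\ge C^{-1}x^{2k}$ on $[\frac32x,\frac12x]$. Hence $u\le C_xv$ on this interval at time $t_1$, for some $C_x=O(x^{-2k})$. Both $g=v$ and $g=u$ satisfy
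\[
g(x,t)=\EE[g(\beta_{t-t_1});\ \varsigma>t-t_1].
\]
For $v$ this is optional stopping. For $u$ it holds almost everywhere by the reversibility of Brownian motion, and both sides are continuous in $D$. As $u$ is bounded and $v\ge-\alpha$,
\[
u(x,t)-C_xv(x,t)\le Cx^{-2k}\,\PP\big(|W_{|t_1|}|>\tfrac12|x|\big)\le\tfrac12
\]
for small $|x|$, because $1/\theta>2$. So $\partial_xv\ge\frac12$ at every point of $(\Lambda_t,-|t|^\theta)$ at which $v\le0$. If such a point existed, $v(\cdot,t)$ would be negative and increasing between $\Lambda_t$ and that point. This contradicts $v(\Lambda_t,t)=0$.

Finally, consider $t>0$. Fix a small $\bar x>0$. Then $v(\cdot,0)>0$ on $(0,\bar x]$, and $v(\bar x,t)>0$ for small $t\ge0$. Stopping $\beta$ at the front, at level $\bar x$ or at time $0$ shows that $v>0$ for $\Lambda_t<x\le\bar x$ and small $t>0$.
\end{proof}

\begin{cor}\label{cor:finite}
There are finitely many singular times. If $\nu_0$ is unimodal, there is at most one, and it has $k=1$.
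\end{cor}

\begin{proof}
Since $\mathrm{He}_{2k}$ changes sign, (ii) shows that $v$ takes negative values in every neighbourhood of a singular point. By (i) and (iii), this fails at all other points of the front near a given singular point. So the compact set of singular times is discrete.

Unimodality is preserved by Gaussian convolution \cite{Ibr56}, by restriction to a half-line and by weak limits. If we kill $Y$ only at the times $it2^{-n}$ and let $n\to\infty$, we recover $\PP(\tau\ge t,Y_t\in dx)$, because $Y$ goes strictly below the front immediately after $\tau$. So $u(\cdot,t)$ is unimodal for all $t>0$ if $\nu_0$ is. In the coordinates of Proposition \ref{prop:local},
\[
|t|^{1/2-k}\big(u(y\sqrt{|t|},t)-1\big)\to-2kc\,\mathrm{He}_{2k-1}(y)\qquad\text{as }t\uparrow0 .
\]
The limit must be quasi-concave, and it has $2k-1$ simple zeros. Hence $k=1$. Then $u(x,0)=1-2cx+O(x^2)$ for $x>0$, so $u(\cdot,0)\le1$ by unimodality. For $t>0$, $u$ is bounded by the continuous function $P_tu(\cdot,0)<1$. So no singular time can follow another.
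\end{proof}

\section{Perturbations of a continuous solution}\label{sec:perturb}

Let $z_j=(x_j,T_j)$, $1\le j\le J$, be the singular points of $\Lambda$, where $J=0$ is allowed. Let $k_j$, $c_j$, $\theta_j$ and $\Omega_j$ be given by Proposition \ref{prop:local}. Fix $T>\alpha^2/(2\pi)$ and set
\[
\cS=\{(x,t):\ 0\le t\le T,\ -1\le x\le\Lambda_t+x_0/2\}.
\]
The density of $Y_t$ is bounded on a neighbourhood of $\cS$.

Let $(Q_n,\alpha_n,\Lambda^n)$ be admissible systems with $\alpha_n$ bounded. Objects that belong to the $n$th system carry the index $n$. Throughout this section we assume that, for some positive numbers $\delta=\delta_n\to0$,
\begin{equation}\label{eq:Z}
Z^n:=F^n-F\quad\text{satisfies}\quad Z^n/\delta\to Z\ \text{ uniformly on }\cS,\ \text{ with }Z\text{ continuous.}
\end{equation}
Put $\bar Z^n=\bar F^n-\bar F=2\int_{-\infty}^xZ^n\,dy$. On $\{x<0\}$, $Z^n$ is a bounded solution of the heat equation with zero initial values. It is therefore determined on $\{x\le-1\}$ by its values at $x=-1$, and it has Gaussian decay there. We extend $Z$ in the same way and put $\bar Z=2\int_{-\infty}^xZ\,dy$. Then $\bar Z$ is continuous and $\bar Z^n/\delta\to\bar Z$ uniformly on $\cS$.

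For continuous $\varphi$ on $[0,T]$, let
\[
\cH\varphi(x,t)=\EE[\varphi(t-\varsigma);\ \varsigma<t].
\]
This is a bounded solution of the heat equation in $D$. By Lemma \ref{lem:cusp}, $\cH\varphi$ and $\partial_x\cH\varphi$ have limits at $z_j$ from within $\Omega_j$, and these limits are bounded by $C\sup_{[0,T_j]}|\varphi|$. Taking $\varphi(t)=\bar Z(\Lambda_t,t)$, we define the linear functionals
\begin{equation}\label{eq:functionals}
\begin{gathered}
a_j[Z]=Z(z_j)-\tfrac12\partial_x\cH\varphi(z_j),\qquad b_j[Z]=\bar Z(z_j)-\cH\varphi(z_j),\\
\kappa_j[Z]=a_j[Z]+c_j\,b_j[Z]\,\one_{k_j=1}.
\end{gathered}
\end{equation}
We will see that the perturbation lowers the deficit near $z_j$ by $a_j[Z]\delta$, and makes the front arrive $b_j[Z]\delta$ earlier. Put $r_j=\delta^{1/(2k_j)}$.

\begin{thm}[Perturbation]\label{thm:perturb}
Under \eqref{eq:Z}, $\Lambda^n\to\Lambda$ uniformly on $[0,T]$. If $J=0$, then $\sup_{t\le T}\Delta\Lambda^n_t=o(\delta)$. If $J\ge1$ and $k_\star=\max_jk_j$, then
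\begin{equation}\label{eq:jumplimit}
\delta^{-1/(2k_\star)}\sup_{t\le T}\Delta\Lambda^n_t\to2\max_{j:\,k_j=k_\star}\big(\kappa_j[Z]^+/c_j\big)^{1/(2k_\star)} .
\end{equation}
If moreover $Q_n=\PP$ for all $n$, then for all $j$ and $\xi\in\RR$,
\begin{equation}\label{eq:profile}
\frac{s^n(x_j+r_j\xi)-s^n(x_j)}{\delta r_j}\to2\int_0^\xi\big(c_jy^{2k_j}-\kappa_j[Z]\big)^+dy .
\end{equation}
\end{thm}

\subsection{Confining the large jumps}\label{sec:confine}

We first draw a curve between the front and the set $\{v<0\}$. Write $d_j(t)=(T_j-t)^{\theta_j}$. Choose $\eta>0$ so small that the intervals $[T_j-\eta,T_j+\eta]$ are disjoint subsets of $(0,T)$ and that, for $T_j-\eta\le t<T_j$,
\begin{equation}\label{eq:eta}
\begin{aligned}
w(x_j-2d_j(t),t)&\ge\tfrac12(T_j-t),\qquad v(x_j-d_j(t),t)\ge\tfrac12c_j\,d_j(t)^{2k_j},\\
v(x,t)&\ge\tfrac12c_j(x-x_j)^{2k_j}-C(T_j-t)^{k_j}\quad\text{for }-d_j(t)\le x-x_j\le\eta .
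\end{aligned}
\end{equation}
This is possible by Proposition \ref{prop:local}. Next, choose $0<\eps_0<\eta\wedge(x_0/2)$ so small that
\begin{itemize}
\item $\Lambda_t+\eps_0<x_j-d_j(t)$ for $T_j-\eta\le t\le T_j-\eta/2$;
\item $v>0$ on $\{t\le T,\ \Lambda_t<x\le\Lambda_t+\eps_0\}$ outside the cusps $\{T_j-\eta<t<T_j,\ |x-x_j|<d_j(t)\}$.
\end{itemize}
The second condition can be met by \eqref{eq:regular}, Proposition \ref{prop:local}(iii) and compactness. Let $C_0=2+\sup_\cS|\bar Z|$ and $M=5C_0$, and define
\[
\Theta^n_t=\begin{cases}(\Lambda_t+\eps_0)\wedge(x_j-d_j(t))&\text{if }T_j-\eta\le t\le T_j-M\delta\text{ for some }j,\\ \Lambda_t+\eps_0&\text{otherwise.}\end{cases}
\]
Let $\cR^n=\{0\le t\le T,\ 0\le x\le\Theta^n_t\}$, which is a subset of $\cS$. Its outer boundary $\partial^n$ consists of the graph of $\Theta^n$ and the segments $\{t=T_j-M\delta,\ \Theta^n_t\le x\le\Lambda_t+\eps_0\}$.

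On the part of $\partial^n$ where $x=\Lambda_t+\eps_0$, the deficit $v$ is bounded below by a positive constant. On the rest we use \eqref{eq:eta} and $2k_j\theta_j<1$. We find that $v\ge-C\delta$ on $\partial^n$, and that for each $A_1$ there is $A_2$ such that, for large $n$,
\begin{equation}\label{eq:outer}
v\ge A_1\delta\quad\text{on }\partial^n\setminus\bigcup_j\{t=T_j-M\delta,\ |x-x_j|\le A_2r_j\}.
\end{equation}
We compare the two systems through the function
\[
e^n:=G^n-G=w^n-w+\bar Z^n .
\]
By Lemma \ref{lem:decomp}, it vanishes at $t=0$, is supercaloric in $D$ and is subcaloric in $D^n$. Ahead of both fronts it solves the heat equation, and there
\begin{equation}\label{eq:vdiff}
v^n-v=\tfrac12\partial_xe^n-Z^n .
\end{equation}

\begin{prop}\label{prop:confine}
There are a constant $A$ and numbers $\ell=\ell_n=o(\delta)$ such that the following hold on $[0,T]$ for large $n$.
\begin{enumerate}[(i)]
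\item Each jump interval of $\Lambda^n$ has length at most $\ell$ or lies in one of the \emph{windows} $I_j=[x_j-Ar_j,x_j+Ar_j]$.
\item $w^n\ge-o(\delta)$ uniformly on $\cR^n$.
\item $\Lambda^n\to\Lambda$ uniformly, and $\Lambda^n_t<x_j-2d_j(t)$ for $T_j-\eta\le t\le T_j-M\delta$.
\item Uniformly on $\{t=T_j-M\delta,\ |x-x_j|\le d_j(t)\}$,
\[
w^n=w-b_j[Z]\delta+o(\delta),\qquad v^n=v-a_j[Z]\delta+o(\delta).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $t_n=T\wedge\inf\{t:w^n(\Lambda_t,t)\le-\delta\}$. In Steps 1--4 we consider only times $t\le t_n$. Step 4 will show that $t_n=T$.

\emph{Step 1: the potentials are close.} Stopping $\beta$ when it leaves $D$ gives
\begin{equation}\label{eq:lower}
e^n(x,t)\ge\EE\big[(w^n+\bar Z^n)(\beta_\varsigma);\ \varsigma<t\big]\ge-C_0\delta\qquad\text{for }x\ge\Lambda_t .
\end{equation}
So $w^n\ge w-2C_0\delta$ on $\cS\cap\{x\ge\Lambda_t\}$. But $w^n\le0$ behind the front $\Lambda^n$. Since $w>0$ in $D$, and by \eqref{eq:eta} and the choice of $M$, we obtain
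\begin{equation}\label{eq:frontbound}
\Lambda^n_t\le\Lambda_t+o(1)\ \text{ uniformly},\qquad\Lambda^n_t<x_j-2d_j(t)\ \text{ for }T_j-\eta\le t\le T_j-M\delta .
\end{equation}
In particular $\Lambda^n_t<\Theta^n_t$. Behind $\Lambda^n$ we have $e^n\le\bar Z^n$. Stopping $\beta$ at its exit time $\varsigma_n$ from $D^n$ gives
\begin{equation}\label{eq:upper}
e^n(x,t)\le\EE\big[\bar Z^n(\beta_{\varsigma_n});\ \varsigma_n<t\big]\le C_0\delta\qquad\text{for }x\ge0 .
\end{equation}
It follows that $|\partial_xe^n|\le C\delta$ on $\partial^n$. At points with $x=\Lambda_t+\eps_0$, this is the interior gradient estimate, applied after extending $e^n$ by zero to negative times. At the other points it is Lemma \ref{lem:cusp}. By \eqref{eq:vdiff},
\begin{equation}\label{eq:vclose}
|v^n-v|\le C\delta\qquad\text{on }\partial^n .
\end{equation}

\emph{Step 2: a lower bound on the deficit.} Start $\beta$ from $z\in\cR^n\cap D^n$. Let $\beta_*$ be its position when it first leaves $D^n$, meets $\partial^n$ or reaches time zero. The function $v^n+Z^n=x-F-K^n$ is caloric in $D^n$, so
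\begin{equation}\label{eq:vmean}
v^n(z)=\EE\,v^n(\beta_*)+O(\delta).
\end{equation}
At an exit point from $D^n$ we have $v^n=0$. At time zero, $v^n=v-Z^n\ge-C\delta$. On $\partial^n$, $v^n\ge-C\delta$ by \eqref{eq:vclose}. Hence there is $C_1$ such that
\begin{equation}\label{eq:vlow}
v^n\ge-C_1\delta\qquad\text{on }\cR^n,
\end{equation}
first in $D^n$, and then behind the front by Lemma \ref{lem:behind}.

\emph{Step 3: the density is small where the deficit is not positive.} By \eqref{eq:Z}, the oscillation of $Z^n$ over distances up to $\delta$ is $o(\delta)$. So we can choose $\ell=o(\delta)$ such that $Z^n(x,t)-Z^n(x-\ell,t)=o(\ell)$ uniformly on $\cR^n$. Consider the averaged density
\[
\bar u^n(x,t)=\frac{\alpha_n}{\ell}\,Q_n(\tau\ge t,\ x-\ell<Y_t\le x).
\]
By Lemma \ref{lem:decomp}, on $\cR^n$,
\[
\bar u^n(x,t)=\frac{F(x,t)-F(x-\ell,t)}\ell-\frac{K^n(x-\ell,t)-K^n(x,t)}\ell+o(1).
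\]
So $\bar u^n$ is bounded on $\cR^n$ and differs by $o(1)$ from a subcaloric function. It vanishes at exit points from $D^n$, by \eqref{eq:exit}. At time zero it is at most $\frac14+o(1)$. Hence
\[
\bar u^n(z)\le\tfrac14+o(1)+C\,\PP(\beta_*\in\partial^n).
\]
Suppose that $v^n(z)\le0$, where $z=(x,t)$. By \eqref{eq:vmean}, the lower bound on $v^n(\beta_*)$ and Markov's inequality, $\PP(v^n(\beta_*)\ge A_1\delta/2)\le C/A_1$. Since $\sup_sp_s(y)\le1/|y|$, the probability that $\beta$ meets the $j$th exceptional segment in \eqref{eq:outer} is at most $2A_2r_j/(|x-x_j|-A_2r_j)$ when $|x-x_j|>A_2r_j$. For large $A_1$ these events cover $\{\beta_*\in\partial^n\}$, by \eqref{eq:outer} and \eqref{eq:vclose}. Taking first $A_1$ and then $A$ large, we obtain for large $n$
\begin{equation}\label{eq:half}
z\in\cR^n\cap D^n,\quad x\notin{\textstyle\bigcup_j}I_j,\quad v^n(z)\le0\qquad\Longrightarrow\qquad\bar u^n(z)\le\tfrac12 .
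\end{equation}

\emph{Step 4: proof of (i) and (ii).} Let $z=(x,t)$ satisfy the hypotheses of \eqref{eq:half}. We discard the countably many $x$ in $\Lambda^n_{t-}+\ell\mathbb N$. By \eqref{eq:vahead},
\[
v^n(x-\ell,t)\le v^n(x,t)-\ell/2\ \text{ if }x-\ell>\Lambda^n_{t-},\qquad v^n(x,t)>-\ell/2\ \text{ if }x-\ell<\Lambda^n_{t-}.
\]
Suppose that $x>\Lambda^n_{t-}+\ell$, and pass successively to $x-\ell,\ x-2\ell,\dots$, as long as these points are outside the windows. After the first step the deficit is at most $-\ell/2$, so the second alternative never occurs. After $i$ steps the deficit is at most $-i\ell/2$. By \eqref{eq:vlow}, we must reach a window within distance $2C_1\delta$. As $\delta=o(r_j)$, after increasing $A$ by $1$ we have, up to a countable set,
\[
\{x\in(\Lambda^n_{t-},\Theta^n_t]:\ v^n(x,t)\le0\}\subset(\Lambda^n_{t-},\Lambda^n_{t-}+\ell)\cup{\textstyle\bigcup_j}I_j .
\]
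By admissibility this gives (i) up to time $t_n$, after increasing $A$ once more.

Behind the front and outside the windows, $|v^n|\le\ell$ by (i) and Lemma \ref{lem:behind}. Together with the last inclusion and \eqref{eq:vlow}, this gives
\[
\int_0^{\Theta^n_t}v^n(x,t)^-\,dx\le\alpha_n\ell+C_1\delta\Big(\ell+2A\sum_jr_j\Big)=o(\delta).
\]
This is (ii) up to time $t_n$. In particular $w^n(\Lambda_{t_n},t_n)>-\delta$, so $t_n=T$ for large $n$.

\emph{Step 5: proof of (iii).} In view of \eqref{eq:frontbound}, it remains to bound $\Lambda^n$ from below. Suppose that, for some $\eps>0$ and infinitely many $n$, there is $t\le T$ with $\Lambda^n_t<\Lambda_t-\eps$. Since $\Lambda$ is uniformly continuous and $\Lambda^n$ is non-decreasing, a rectangle of fixed size then lies between the two fronts. In this rectangle $w=0$, so $(\partial_t-\frac12\partial_{xx})e^n=-1$ by \eqref{eq:decomp}. Also $|e^n|\le C\delta$ there, by (ii) and \eqref{eq:upper}. Integrating against a test function gives a contradiction.

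\emph{Step 6: proof of (iv).} Fix $(x,t)\in D$ and $0<s\le t$. The events
\[
\Big\{\min_{s'\le s}\,(x+W_{s'}+hs'-\Lambda_{t-s'})=0\Big\},\qquad h\in\RR,
\]
are disjoint. So one of them is null, and by Girsanov's theorem they all are. We use this with $h=0$, for rational $s$ and for $s=t$. Together with (iii), it shows that almost surely either $\varsigma<t$ and $\varsigma_n\to\varsigma$, or $\varsigma=\varsigma_n=\infty$ for large $n$. Now \eqref{eq:lower}, \eqref{eq:upper} and (ii) give
\[
e^n/\delta\to\cH\varphi\quad\text{pointwise in }D,\qquad\text{where }\varphi(t)=\bar Z(\Lambda_t,t).
\]
By Lemma \ref{lem:cusp}, the derivatives of $e^n/\delta$ are bounded, uniformly in $n$, on the convex sets $\Omega_j\cap\{T_j-\eta/2\le t\le T_j-M\delta\}$. So, along any points of these sets that tend to $z_j$, we have $e^n/\delta\to\cH\varphi(z_j)$ and $\partial_xe^n/\delta\to\partial_x\cH\varphi(z_j)$. By \eqref{eq:functionals} and \eqref{eq:vdiff}, this is (iv).
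\end{proof}

\subsection{Inside a window}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
The first two claims are contained in Proposition \ref{prop:confine}. For the others, fix $j$, move the origin to $z_j$ and drop the index $j$. Write $a$, $b$ and $\kappa$ for the values in \eqref{eq:functionals}, and note that $|b|\le M-2$. Put
\[
t_0=-M\delta,\qquad\rho_n=(M\delta)^\theta,\qquad q(\xi)=c\,\xi^{2k}-\kappa,\qquad\xi_0=(\kappa^+/c)^{1/(2k)} .
\]
We may assume that $A>\xi_0$. By the choice of $\theta$, we have $\sqrt\delta\le r\ll\rho_n$ and $\rho_n^{2k+1}\ll\delta$, in each case by a power of $\delta$. Propositions \ref{prop:local} and \ref{prop:confine}(iv) give
\begin{equation}\label{eq:slice}
w^n(x,t_0)=-t_0-b\delta+o(\delta),\qquad v^n(x,t_0)=c\,h_{2k}(x,t_0)-a\delta+o(\delta)
\end{equation}
uniformly for $|x|\le\rho_n$.

We apply optional stopping to the functions
\[
\hat w^n:=w^n+\bar Z^n+t,\qquad\hat v^n:=x_j+x-F-K^n .
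\]
By Lemma \ref{lem:decomp}, $\hat w^n$ is supercaloric, $\hat v^n$ is subcaloric, and both are caloric in $D^n$. They grow at most quadratically, uniformly in $n$. Also $\hat v^n=v^n+Z^n$ for $x\ge\Lambda^n_{t-}$. In time $2M\delta$, the path $\beta$ moves by more than $\rho_n/8$ with a probability that is smaller than any power of $\delta$, so this event contributes $o(\delta)$ to every expectation below. Finally, $Z^n$ and $\bar Z^n$ are constant up to $o(\delta)$ on $\{|x|\le\rho_n,\ |t|\le M\delta\}$.

\emph{Step 1: the front crosses the window at time $-b\delta+o(\delta)$.} From $\hat w^n$ and \eqref{eq:slice} we get
\[
w^n(x,t)\ge-t-b\delta-o(\delta)\qquad\text{for }|x|\le\rho_n/2,\ |t|\le M\delta .
\]
Equality holds up to $o(\delta)$ if $\Lambda^n_{t-}\le x-\rho_n/4$. Let $t_1=-(b+\eps_n)\delta$ and $t_2=-(b-\eps_n)\delta$, where $\eps_n\downarrow0$ sufficiently slowly. Then $w^n(-\rho_n/2,t_1)>0$. If $\Lambda^n_{t_2-}\le\rho_n/4$, then $w^n(\rho_n/2,t_2)\le-\eps_n\delta/2$, which contradicts Proposition \ref{prop:confine}(ii). Therefore
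\begin{equation}\label{eq:cross}
\Lambda^n_{t_1}<-\rho_n/2,\qquad\Lambda^n_{t_2-}>\rho_n/4 .
\end{equation}

\emph{Step 2: the deficit during the crossing.} Since $h_{2k}$ is caloric, \eqref{eq:slice} and \eqref{eq:cross} give
\begin{equation}\label{eq:before}
v^n(x,t)=c\,h_{2k}(x,t)-a\delta+o(\delta)\qquad\text{for }|x|\le\rho_n/4,\ t_0\le t\le t_1 .
\end{equation}
Now $h_{2k}(r\xi,t_1)=\delta\,h_{2k}(\xi,t_1/r^2)$. The ratio $t_1/r^2$ tends to $-b$ if $k=1$, and to $0$ otherwise. So $v^n(r\xi,t_1)/\delta\to q(\xi)$ locally uniformly, and this ratio is bounded by $C(1+\xi^{2k})$ for $|r\xi|\le\rho_n/4$.

Let $t\in[t_1,t_2]$, and let $\xi$ lie in a bounded set. Start $\beta$ from $(r\xi,t)$ and run it back to time $t_1$. Since $t_2-t_1=o(r^2)$, its displacement is $o(r)$ in every $L^p$. Stopping at the front as well, we find that
\begin{equation}\label{eq:during}
v^n(r\xi,t)/\delta=\pi_n(\xi,t)\,q(\xi)+o(1)\qquad\text{if }r\xi>\Lambda^n_{t-},
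\end{equation}
where $\pi_n=\PP(\varsigma_n>t-t_1)$. For each $\eps>0$, $\pi_n\to1$ uniformly over $r\xi\ge\Lambda^n_{t-}+\eps r$. If we do not stop at the front, and use instead that $\hat v^n$ is subcaloric and $v^n(\Lambda^n_t,t)=0$, we find that
\begin{equation}\label{eq:rest}
q(\xi)\ge-o(1)\qquad\text{if }r\xi=\Lambda^n_t .
\end{equation}

\emph{Step 3: the jump.} By \eqref{eq:cross}, the front can be in the window only at times in $[t_1,t_2]$. Fix $\eps>0$. If $\xi_0>\eps$, then by \eqref{eq:rest} the function $\Lambda^n/r$ takes no value in $[-\xi_0+\eps,\xi_0-\eps]$ for large $n$. So a single jump covers this interval. Conversely, let $(r\xi',r\xi'')$ be any jump interval in the window. By admissibility and \eqref{eq:during}, $q\le o(1)$ on $(\xi'+\eps,\xi'')$. So for large $n$,
\begin{equation}\label{eq:inside}
(\xi'+\eps,\xi'')\subset[-\xi_0-\eps,\xi_0+\eps].
\end{equation}
Hence the largest jump in the window has size $2r\xi_0+o(r)$. Together with Proposition \ref{prop:confine}(i), this proves \eqref{eq:jumplimit}.

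\emph{Step 4: the profile.} Let $Q_n=\PP$, and put $\Psi(\xi)=2\int_0^\xi q^+$. Fix $R$, and let $t<t'$ be times at which $\Lambda^n_t=r\xi$ and $\Lambda^n_{t'}=r\xi'$ lie in $[-Rr,Rr]$. Put $X=(R+1)r$. On $\{|x-X|\le\sqrt\delta/2\}\times[t_0,t']$, the function $v^n$ solves the heat equation, and it is $O(\delta)$ by \eqref{eq:before} and \eqref{eq:during}. Since $t-t_0\ge\delta$, the gradient estimate gives $u^n(X,s)=1-\partial_xv^n(X,s)=1+O(\sqrt\delta)$ for $s\in[t,t']$. By Lemmas \ref{lem:solutions}(iii) and \ref{lem:behind},
\[
(1+o(1))(t'-t)=w^n(X,t)-w^n(X,t')=2r\int_\xi^{R+1}\big(v^n(ry,t)-v^n(ry,t')\big)\,dy .
\]
Ahead of the front, $v^n(ry,\cdot)/\delta$ is bounded. It equals $q(y)+o(1)$ at distance at least $\eps r$ from the front.

Behind the front, $v^n(ry,t')=v^n(ry,s^n(ry))\le0$. Apart from countably many $y$, either this value is given by \eqref{eq:during}, or it is zero and \eqref{eq:rest} holds at $y$. If $q(y)\ge0$, it is therefore $o(\delta)$. If $q(y)<0$, then by Step 3 the point $ry$ lies well inside the large jump, so $\pi_n\to1$. In both cases $v^n(ry,t')/\delta=-q(y)^-+o(1)$. Since $q+q^-=q^+$, bounded convergence gives
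\[
\frac{t'-t}{\delta r}=\Psi(\xi')-\Psi(\xi)+o(1).
\]
For fixed $y$, the points $ry$ and $\Lambda^n_{s^n(ry)}$ lie in the same closed jump interval, which may be a single point. By \eqref{eq:inside} and Proposition \ref{prop:confine}(i), the rescaled interval stays bounded and $\Psi$ varies by $o(1)$ on it. Taking $t$ and $t'$ to be the two times in \eqref{eq:profile} completes the proof.
\end{proof}

\section{The critical point --- proofs of Theorems \ref{thm:critical} and \ref{thm:scaling}}\label{sec:critical}

We apply Theorem \ref{thm:perturb} to the minimal solutions with parameters $\alpha_n=\alpha+\lambda\delta_n$. They are admissible by Lemma \ref{lem:admissible}. We have $Z^n=\lambda\delta_nF_*$, so \eqref{eq:Z} holds with $Z=\lambda F_*$. The next lemma shows that a change of $\alpha$ always has a first-order effect at a singular point. This is why our theorems need no genericity assumption.

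\begin{lem}[Transversality]\label{lem:kappa}
At every singular point of a continuous solution, $\kappa_j:=\kappa_j[F_*]>0$.
\end{lem}

\begin{proof}
The function $\bar F_*(x,t)=2\EE(x-Y_t)^+$ is caloric. So, with $\varphi(t)=\bar F_*(\Lambda_t,t)$,
\[
g:=\bar F_*-\cH\varphi=\EE[\bar F_*(\beta_t);\ \varsigma\ge t].
\]
By definition, $b_j[F_*]=g(z_j)\ge0$ and $a_j[F_*]=\frac12\partial_xg(z_j)$. For a fixed path of $W$, the indicator of $\{\varsigma\ge t\}$ is non-decreasing in the starting position $x$. Hence
\[
\tfrac12\partial_xg\ge\tilde g:=\EE[F_*(\beta_t);\ \varsigma\ge t].
\]
The function $\tilde g$ is positive in $D\cap\{t>0\}$ and non-decreasing in $x$. Let $\eta$ be small, and start $\beta$ from $(x_j,t)$ with $T_j-\eta<t<T_j$. By Proposition \ref{prop:local}(i), it stays in $D$ until time $T_j-\eta$ whenever $W_s>-C^{-1}s^{1/(2k_j+1)}$ on $(0,\eta]$. This event has probability at least $\frac34$ for small $\eta$. With probability at least $\frac14$, the path also ends to the right of $x_j$. So $\tilde g(x_j,t)\ge\frac14\tilde g(x_j,T_j-\eta)$. Letting $t\uparrow T_j$ gives $a_j[F_*]>0$.
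\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By \eqref{eq:A}, $\nu_0(0,x]\le Cx$ for all $x>0$. For $f_t=\sqrt t$ this gives
\[
\Gamma[f]_t\le C\,\EE\big[\sqrt t+\max_{s\le t}|B_s|\big]\le C'\sqrt t,
\]
so $\alpha_c>0$. By Theorem \ref{thm:sharp} and \eqref{eq:A}, $\Lambda^\alpha$ is continuous for all $\alpha\le\alpha_c$. If $\Lambda^\alpha$ has a singular time, then $\Lambda^{\alpha+\delta}$ jumps for all small $\delta>0$, by \eqref{eq:jumplimit} and Lemma \ref{lem:kappa}. This is impossible for $\alpha<\alpha_c$.

Suppose that $\Lambda=\Lambda^{\alpha_c}$ has no singular time, and let $\alpha_n\downarrow\alpha_c$. In Section \ref{sec:confine}, $\partial^n$ is then the graph of $\Lambda+\eps_0$, on which $v$ is bounded away from zero. By \eqref{eq:vclose}, $v^n>0$ on $\partial^n$ for large $n$. Also $v^n(x,0)>0$ for $0<x<x_0$, so $\Lambda^n_0=0$. Since $v^n$ is caloric in $D^n$, it follows that $v^n\ge0$ on $\cR^n\cap D^n$. By admissibility, $v^n(\cdot,t)$ vanishes on any jump interval with $t\le T$. Lemma \ref{lem:solutions} now shows that $\Lambda^n$ is continuous. This contradicts $\alpha_n>\alpha_c$.

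Finiteness of the set of singular times and the claim for unimodal laws are Corollary \ref{cor:finite}. Finally, apply \eqref{eq:profile} with $\Lambda^n=\Lambda$, $Z=0$ and any sequence $\delta_n\to0$. By \eqref{eq:cross}, $s(x_j)=T_j$. So
\[
s(x_j+y)-T_j\sim\frac{2c_j}{2k_j+1}\,y^{2k_j+1}\qquad\text{as }y\to0 .
\]
Inverting this relation gives \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Take $\Lambda=\Lambda^{\alpha_c}$ and the constants $\kappa_j$ of Lemma \ref{lem:kappa}. Part (i) is \eqref{eq:profile} with $Z=\lambda F_*$. Part (ii) is \eqref{eq:jumplimit} with $Z=F_*$, since there are no jumps after time $T$ by Lemma \ref{lem:solutions}(ii).
\end{proof}

\section{The largest cascade --- proof of Theorem \ref{thm:particles}}\label{sec:particles}

Let $Q_N$ be the empirical measure of $Y^1,\dots,Y^N$, and let $(\cF_t)$ be the filtration generated by these paths. Part (ii) of the theorem follows directly from Section \ref{sec:sharp}.

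\begin{proof}[Proof of Theorem \ref{thm:particles}(ii)]
For $\alpha>\alpha_c$ there is no continuous solution. By Lemma \ref{lem:limit}, there are $\eps>0$ and a weak neighbourhood of $\PP$ such that every system $(Q,\alpha,\Lambda)$ with $Q$ in this neighbourhood has a jump of size at least $\alpha\eps$ in $[0,T]$. The measure $Q_N$ lies in this neighbourhood with probability tending to one.
\end{proof}

Now let $\alpha\le\alpha_c$, $\Lambda=\Lambda^\alpha$, $\delta=N^{-1/2}$ and $\alpha_N=\alpha+\lambda\delta$. By the strong Markov property, $F^N=\alpha_NN^{-1}\sum_i\zeta^{i,N}$, where
\[
\zeta^{i,N}(x,t)=P_{t-t\wedge\tau^{i,N}}\one_{(-\infty,x]}\big(Y^i_{t\wedge\tau^{i,N}}\big)=\PP(Y^i_t\le x\mid\cF_{\tau^{i,N}}).
\]
Therefore
\[
Z^N/\delta=\lambda F_*+\alpha_N\mathbb G^N,\qquad\mathbb G^N:=N^{-1/2}\sum_{i=1}^N(\zeta^{i,N}-F_*).
\]

\begin{lem}[Tightness]\label{lem:tight}
The variables $\sup_\cS|\mathbb G^N|$ are tight. For each $\eps>0$,
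\[
\lim_{h\downarrow0}\limsup_{N\to\infty}\PP\Big(\sup_{z,z'\in\cS,\ |z-z'|\le h}|\mathbb G^N(z)-\mathbb G^N(z')|>\eps\Big)=0 .
\]
\end{lem}

\begin{proof}
Cover $\cS$ by two overlapping rectangles, near which the density of $Y_t$ is bounded. It suffices to work on each of them. For $z=(x,t)$ and $z'=(x',t')$, let $\Delta_i=\one\{Y^i_t\le x\}-\one\{Y^i_{t'}\le x'\}$. Splitting according to whether $|Y^i_t-Y^i_{t'}|$ exceeds $|t-t'|^{1/3}$, we see that
\begin{equation}\label{eq:Delta}
\PP(\Delta_i\ne0)\le C|z-z'|^{1/3}.
\end{equation}
The continuous martingales $M^i_s=\EE[\Delta_i\mid\cF_s]-\EE\Delta_i$ are independent, hence orthogonal. So $\sum_iM^i_{s\wedge\tau^{i,N}}$ has the same initial value as $\sum_iM^i_s$ and no larger quadratic variation. The Burkholder--Davis--Gundy and Rosenthal inequalities give
\[
\|\mathbb G^N(z)-\mathbb G^N(z')\|_{14}\le CN^{-1/2}\Big\|\sum_i(\Delta_i-\EE\Delta_i)\Big\|_{14}\le C|z-z'|^{1/6}\qquad\text{if }|z-z'|\ge N^{-3}.
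\]
In the same way $\|\mathbb G^N(z)\|_{14}\le C$. The bilinear interpolation of $\mathbb G^N$ on the grid of mesh $N^{-3}$ satisfies these bounds for all $z$ and $z'$. Since $14/6>2$, the interpolations are tight in the space of continuous functions, by Kolmogorov's criterion.

It remains to compare $\mathbb G^N$ with its interpolation. With probability tending to one, each $Y^i$ oscillates by at most $1/N$ on every subinterval of $[0,T+1]$ of length $N^{-3}$. Given the particle paths, $\zeta^{i,N}(\cdot,t)$ is the distribution function of $Y^i_{t\wedge\tau^{i,N}}+W_{t-t\wedge\tau^{i,N}}$. So on this event, for $|t-t'|\le N^{-3}$,
\[
\zeta^{i,N}(x-2/N,t')-2e^{-N/2}\le\zeta^{i,N}(x,t)\le\zeta^{i,N}(x+2/N,t')+2e^{-N/2}.
\]
The functions $\zeta^{i,N}$ are non-decreasing in $x$. Over these displacements $F_*$ changes by $O(1/N)$, by \eqref{eq:Delta} and the bound on the density. Hence, up to $O(N^{-1/2})$, $\mathbb G^N(z)$ lies between its values at two grid points at distance $O(1/N)$ from $z$. The lemma follows.
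\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}(i) and (iii)]
Fix $\eps>0$. By Lemma \ref{lem:tight} and the Arzel\`a--Ascoli theorem, there are events $E_N$ with $\liminf\PP(E_N)\ge1-\eps$ and the following property. Whenever $N_n\to\infty$ and $\omega_n\in E_{N_n}$, a subsequence of $\mathbb G^{N_n}(\omega_n)$ converges uniformly on $\cS$ to a continuous function. Theorem \ref{thm:perturb} applies to the realisations along any such subsequence. Arguing by contradiction, we conclude that $\Lambda^N\to\Lambda$ uniformly on $[0,T]$ in probability.

We have $C_N=N\alpha_N^{-1}\sup_{t\le T}\Delta\Lambda^N_t$. If $\alpha<\alpha_c$, then $J=0$, and the same argument gives $N^{-1/2}C_N\to0$ in probability. This is (i). If $\alpha=\alpha_c$, then, since the functionals $\kappa_j[\,\cdot\,]$ are continuous for the supremum norm, it gives
\begin{equation}\label{eq:linear}
\frac{C_N}{N^{1-1/(4k_\star)}}-\frac2{\alpha_c}\max_{j:\,k_j=k_\star}\Big(\frac{(\lambda\kappa_j+\alpha_N\kappa_j[\mathbb G^N])^+}{c_j}\Big)^{1/(2k_\star)}\to0\qquad\text{in probability.}
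\end{equation}

It remains to find the limit law of $(\kappa_j[\mathbb G^N])_j$. By \eqref{eq:functionals} and the Riesz representation theorem, there are finite signed measures $\mu_j$ on $[0,T_j]$ such that $\kappa_j[Z]=Z(z_j)+\int\bar Z(\Lambda_s,s)\,\mu_j(ds)$. Define
\[
\chi^i_j=\one\{Y^i_{T_j}\le x_j\}+2\int(\Lambda_s-Y^i_s)^+\mu_j(ds),\qquad M^{i,j}_s=\EE[\chi^i_j\mid\cF_s].
\]
The $M^{i,j}$ are continuous square-integrable martingales with mean $\kappa_j$, and they are constant after $T_j$. By Fubini's theorem,
\[
\kappa_j[\mathbb G^N]=N^{-1/2}\sum_{i=1}^N\big(M^{i,j}_{\tau^{i,N}}-\kappa_j\big).
\]
Let $\tau^i=\inf\{t:Y^i_t\le\Lambda_t\}$. As in Lemma \ref{lem:limit}, the convergence of the fronts implies that $\tau^{1,N}\wedge T\to\tau^1\wedge T$ in probability. By orthogonality, exchangeability and dominated convergence,
\[
\EE\Big[\Big(N^{-1/2}\sum_{i=1}^N\big(M^{i,j}_{\tau^{i,N}}-M^{i,j}_{\tau^i}\big)\Big)^2\Big]=\EE\big|\langle M^{1,j}\rangle_{\tau^{1,N}\wedge T}-\langle M^{1,j}\rangle_{\tau^1\wedge T}\big|\to0 .
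\]
The vectors $(M^{i,j}_{\tau^i})_j$, $i\ge1$, are independent and identically distributed. By the central limit theorem, $(\alpha_N\kappa_j[\mathbb G^N])_j$ converges in law to a centred Gaussian vector $(\mathcal N_j)$ with the covariance of $(\alpha_cM^{1,j}_{\tau^1})_j$. This covariance does not depend on $\lambda$.

On the event $\{\tau^1>T_j\}$, which has positive probability, we have $M^{1,j}_{\tau^1}=\chi^1_j=0$. But the mean of $M^{1,j}_{\tau^1}$ is $\kappa_j>0$. So its variance is positive. Part (iii) now follows from \eqref{eq:linear}. For unimodal $\nu_0$ we have $J=k_1=1$, and the last assertion of the theorem holds with $\sigma_\star^2=\mathrm{Var}(\mathcal N_1)/\kappa_1^2$.
\end{proof}

\end{document}
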